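\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\large\bf The Sharp Range of Global Well-Posedness for NLS\\ in Scaling Limits of Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sugimoto and Wang introduced the scaling limit spaces $\M^\mu_{p,q,r}$ and solved the NLS with nonlinearity $|u|^{2\kappa}u$ globally for small data in some of the spaces $\M^\mu_{2,1,r}$. For all $d\ge1$ and all integers $\kappa\ge 2/d$, we show that small data global well-posedness, with an analytic solution map into $L^\infty_t\M^\mu_{2,q,r}$, holds exactly when $q\le(d\kappa)'$ and $\mu\le d/2-1/\kappa$, with $r=1$ if $d\kappa=2$. We also determine all $(p,q,r,\mu)$ for which small Schwartz data cannot blow up in the focusing case. In particular, small data well-posedness and scattering hold in the critical modulation space $M^0_{2,(d\kappa)'}$ in every dimension. We prove the same for the critical Fourier--Lebesgue space $\F L^{(d\kappa)'}$.

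\medskip
{\bf Keywords:} Scaling limit of modulation spaces; Fourier--Lebesgue spaces; Radon transform; NLS.

{\bf MSC 2020:} 35Q55, 42B35, 42B37.
\end{abstract}

\section{Introduction}

Fix a smooth function $\psi$ supported in $[-3/4,3/4]^d$ whose integer translates sum to one, and put
$$
\Box_{j,k}=\F^{-1}\psi(2^{-j}\cdot-k)\F,\qquad
\|f\|_{M^{[j]}_{p,q}}=\big\|\|\Box_{j,k}f\|_p\big\|_{\ell^q_k(\Z^d)} .
$$
For $j=0$ this is the norm of Feichtinger's modulation space $M^0_{p,q}$ \cite{Fe}. Following the work of B\'enyi and Oh \cite{BO}, Sugimoto and Wang \cite{SW} introduced the scaling limit spaces $\M^\mu_{p,q,r}$, with norm
\begin{equation}
\|f\|_{\M^\mu_{p,q,r}}=\inf\Big\{\big\|2^{j\mu}\|f_j\|_{M^{[j]}_{p,q}}\big\|_{\ell^r_j}:\ f=\sum_{j\le0}f_j\Big\}.
\end{equation}
Here $1\le p,q\le\infty$, $1\le r<\infty$, and we always assume
\begin{equation}\label{adm}
0\wedge d\Big(\frac1q-\frac1p\Big)\le\mu\le d\Big(\frac1p+\frac1q-1\Big),\quad\text{the last inequality strict if } r>1 .
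\end{equation}
Strictness is needed to have a norm. With equality, spreading a Schwartz function evenly over $J$ scales bounds its norm by $O(J^{1/r-1})$.

We study
\begin{equation}\label{NLS}
\ii u_t+\Delta u\pm|u|^{2\kappa}u=0,\quad u(0)=u_0,\qquad \kappa\in\mathbb N,\quad d\kappa\ge2,
\end{equation}
and use throughout the exponents
$$
m=2\kappa,\quad \alpha_c=\frac1{d\kappa},\quad \rho=(d\kappa)',\quad s_c=\frac d2-\frac1\kappa,\quad \beta=\kappa(d+2),\quad b_0=\frac{2(d+2)}d .
$$
Wang and Hudzik \cite{WH} solved \eqref{NLS} globally for small data in $M^0_{2,1}$, and Han and Wang \cite{HW} treated the $\alpha$-modulation spaces $M^{s,\alpha}_{2,1}$. Sugimoto and Wang \cite[Section 8.3]{SW} obtained small data global well-posedness in $\M^\mu_{2,1,r}$ for $(\kappa,d)\ne(1,2)$, if $\mu<s_c$, or if $\mu=s_c$ and $r=1$. All these results have $q=1$.

We find the full range. Small data global well-posedness and scattering hold in $\M^\mu_{2,q,r}$ whenever
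\begin{equation}\label{range}
q\le\rho,\qquad \mu\le s_c,\qquad\text{and }r=1\text{ if }d\kappa=2
\end{equation}
(Theorem \ref{main}). Outside \eqref{range} the global solution map is not smooth, and in the focusing case arbitrarily small data blow up. We decide the blowup question for every $p$ as well (Theorems \ref{ill} and \ref{blow}).

Along the way we prove small data well-posedness and scattering in $\F L^\rho=\{f:\widehat f\in L^\rho\}$, which is invariant under both the scaling and the Galilean symmetry of \eqref{NLS} (Theorem \ref{FL}). The closest earlier work is that of Cazenave, Vega and Vilela \cite{CVV}, who constructed global solutions for $\widehat u_0$ small in $L^{\rho,\infty}$ and for real powers in an interval around the mass-critical one. See \cite{Gr,HT,BH} for Fourier--Lebesgue data in one dimension, and \cite{Ma} for mass-subcritical powers. For energy-subcritical powers, global solutions can also be constructed from non-admissible Strichartz estimates as in \cite{CW}, but this does not keep $u(t)$ in $\F L^\rho$. The usual way to do so is to pair the nonlinearity with a free wave having data in $\F L^{d\kappa}$. The extension estimate for that wave requires $d\kappa<2(d+1)/d$, which leaves only $(d,\kappa)=(1,2),(1,3),(2,1)$. To our knowledge, Theorem \ref{FL} is new in all other cases, including the cubic equation in $\R^3$.

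We replace the extension estimate by the mixed norm bound of Oberlin and Stein \cite{OS} for the Radon transform. That transform also appears in the bilinear identities of Planchon and Vega \cite{PV}. The solution is expanded in a series indexed by trees, as in Christ \cite{Ch}. Each Duhamel integral is split dyadically in time, and the pieces are summed by perturbing exponents, an idea of Keel and Tao \cite{KT}.

Our notation is as follows. We write $S(t)=e^{\ii t\Delta}$, $\A F=\int_0^tS(t-t')F(t')dt'$, $P_A=\F^{-1}\one_A\F$, and
$$
\N(u_1,\dots,u_{m+1})=u_1\bar u_2u_3\cdots\bar u_mu_{m+1}.
$$
The spectrum of a function is the support of its spatial Fourier transform, and $\B$ is the space of $L^2$ functions with compact spectrum. The family of dyadic cubes of side $2^j$ is $\mathcal D_j$. The symbols $\vee,\wedge$ mean maximum and minimum. For the Lorentz spaces $L^{p,s}$ we use interpolation \cite{BL} and the H\"older and Young inequalities \cite{ON}. We need the following known estimates.

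\begin{prop}\label{lin}
{\rm (i) \cite{KT}} If $(a,b)$ satisfies $2/a+d/b=d/2$, $a\ge2$, $2\le b<\infty$, and so does $(\tilde a,\tilde b)$, then
$$\|S(t)f+\A F\|_{L^a_tL^b_x}\lesssim\|f\|_2+\|F\|_{L^{\tilde a'}_tL^{\tilde b'}_x}.$$

{\rm (ii) \cite{Fo}} If $b$ is close to $b_0$ and $1/c=1/b+2/(d+2)$, then $\A:L^c_{t,x}\to L^b_{t,x}$ is bounded.

{\rm (iii)} For $0\le\alpha\le1/2$,
\begin{equation}\label{ext}
\|S(t)f\|_{L^{(d+2)/(d\alpha)}_{t,x}}\lesssim\|\widehat f\|_{1/(1-\alpha)} .
\end{equation}
This also holds for $\alpha>1/2$ close to $1/2$ if $d=1$ {\rm\cite{Zy}} or $d=2$ {\rm\cite{TVV}}.

{\rm (iv) \cite{Bo,HW}} If $f$ has spectrum in a cube of side $N$, and the spectrum of $g$ is at distance at least $L\gg N$ from this cube, then
$$\|S(t)f\,S(t)g\|_{L^2_{t,x}}\lesssim N^{(d-1)/2}L^{-1/2}\|f\|_2\|g\|_2.$$
\end{prop}

For $\alpha\le1/2$, \eqref{ext} interpolates between (i) and the trivial case $\alpha=0$.

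\begin{prop}[\cite{OS}]\label{radon}
Let $\mathcal Rg(\omega,h)$ be the integral of $g$ over the hyperplane $\{\xi\cdot\omega=h\}$. For $0<z<1$,
$$
\big\|\|\mathcal Rg(\omega,\cdot)\|_{L^{1/(1-z)}(\R)}\big\|_{L^{d/z}(S^{d-1})}\lesssim\|g\|_{d/(d-z)} .
$$
\end{prop}

For $d=1$ this is trivial, since $\mathcal Rg(\omega,h)=g(\omega h)$.

Section 2 relates $\M^\mu_{p,q,r}$ to Fourier--Lorentz spaces. Section 3 contains the nonlinear estimates, which are iterated in Section 4. Global well-posedness is proved in Section 5 and its sharpness in Section 6.

\section{Embeddings of $\M^\mu_{p,q,r}$}

For $j\in\Z$ and $\xi\in Q\in\mathcal D_j$ put $[f]_j(\xi)=|Q|^{-1/2}\|\widehat f\|_{L^2(Q)}$, and let $[f]_{-\infty}=|\widehat f|$. Define
$$
\|f\|_{E_j^{\alpha,s}}=\|[f]_j\|_{L^{1/(1-\alpha),s}},\qquad
\|f\|_{E_j^{\alpha}}=\|[f]_j\|_{1/(1-\alpha)} .
$$
The group $S(t)$ preserves these norms, and $E_{-\infty}^{\alpha_c,s}=\F L^{\rho,s}$. Moreover,
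\begin{equation}\label{EM}
\|f\|_{E_j^{1/q'}}\sim2^{jd(1/q-1/2)}\|f\|_{M^{[j]}_{2,q}} .
\end{equation}
If $\alpha\le1/2$, then $\|f\|_{E^\alpha_j}$ is nondecreasing in $j\ge-\infty$ by Jensen's inequality.

\begin{lem}\label{emb}
Let $p\le2$, $q\le\rho$, $\mu\le d/p-1/\kappa$, and let $r=1$ if $p=d\kappa=2$. Then $\M^\mu_{p,q,r}\subset\F L^{\rho,r\vee\rho}$. If $p=2$, we also have, uniformly in $j\le0$,
\begin{equation}\label{coarse}
\Big\|\sum_{j\le i\le0}f_i\Big\|_{E_j^{\alpha_c,\infty}}\lesssim\big\|2^{i\mu}\|f_i\|_{M^{[i]}_{2,q}}\big\|_{\ell^r_i}.
\end{equation}
\end{lem}
{\it Proof.} Put $a_i=2^{i(d/p-1/\kappa)}\|f_i\|_{M^{[i]}_{p,q}}$. The Hausdorff--Young and H\"older inequalities give
$$
\|\widehat f_i\|_\sigma\lesssim2^{id(1/\sigma-1/\rho)}a_i,\qquad q\le\sigma\le p'.
$$
For $p=2$ the same bound holds for $[f_i]_j$ with $j\le i$. If $q<\rho<p'$, real interpolation bounds the $L^{\rho,r}$ norm of the sum over $i$ by $\|a\|_{\ell^r}$. Otherwise $q=\rho$ or $p=d\kappa=2$. Then \eqref{adm} and the hypotheses give $\mu<d/p-1/\kappa$ or $r=1$. So $\|a\|_{\ell^1}$ is controlled, and we take $\sigma=\rho$. \qed

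Let $j\in\{0,-\infty\}$ and $\nu\in\Z$. We call $f\in\B$ a {\it $\nu$-block} if $[f]_j\le\one_A$ for a set with $|A|\le2^\nu$. Such a block satisfies $\|f\|_{E^\alpha_j}\le2^{\nu(1-\alpha)}$.

\begin{lem}\label{sum}
Let $\alpha_0,\dots,\alpha_n$ lie in a fixed compact subset of $(0,1)$. Let $\varepsilon>0$, $s_i\in[1,\infty]$ and $\sum_i1/s_i\ge1$. Let $B$ be a form on $\B^{n+1}$ which is linear or antilinear in each variable, and $L^2$-continuous on functions with spectrum in any fixed ball. Suppose that for $\nu_i$-blocks $f_i$,
$$
|B(f_0,\dots,f_n)|\le\prod_{i=0}^n2^{\nu_i(1-\alpha_i)}\prod_{i=1}^n2^{-\varepsilon|\nu_i-\nu_{i-1}|}.
$$
Then $|B(f_0,\dots,f_n)|\le C^{n+1}\prod_i\|f_i\|_{E_j^{\alpha_i,s_i}}$ on $\B^{n+1}$, with $C$ independent of $n$.
\end{lem}
{\it Proof.} Order the frequencies, or the unit cubes if $j=0$, by decreasing size of $[f_i]_j$, and cut at the measures $2^\nu$. This gives $f_i=\sum_\nu h_{i,\nu}f_{i,\nu}$, where $f_{i,\nu}$ is a $\nu$-block and $h_{i,\nu}$ is the value at $2^{\nu-1}$ of the decreasing rearrangement of $[f_i]_j$. Thus
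$$\|2^{\nu(1-\alpha_i)}h_{i,\nu}\|_{\ell^{s_i}_\nu}\lesssim\|f_i\|_{E_j^{\alpha_i,s_i}}.$$
Fix the differences $\nu_i-\nu_{i-1}$, sum in $\nu_0$ by H\"older's inequality, and then sum in the differences. \qed

\section{Nonlinear estimates}

For $0\le i\le m+1$ let $\epsilon_i=(-1)^{i+1}$, and let $\mathcal C_iz=z$ for odd $i$ and $\mathcal C_iz=\bar z$ for even $i$. For an interval $I$, $\lambda\in\R$ and $f_i\in\B$, define
$$
\Lambda_{I,\lambda}(f_0,\dots,f_{m+1})=\int_I\int_{\R^d}e^{-\ii t\lambda}\prod_i\mathcal C_iS(t)f_i\,dx\,dt .
$$
The integral converges absolutely, since $m+2\ge b_0$. Let
$$
\Gamma=\Big\{\xi\in(\R^d)^{m+2}:\sum_i\epsilon_i\xi_i=0\Big\},\qquad \Omega_\lambda(\xi)=\lambda+\sum_i\epsilon_i|\xi_i|^2 .
$$
With a suitable normalization of Lebesgue measure on $\Gamma$,
\begin{equation}\label{four}
\Lambda_{I,\lambda}=\int_I\int_\Gamma e^{-\ii t\Omega_\lambda(\xi)}\prod_i\mathcal C_i\widehat f_i(\xi_i)\,d\xi\,dt .
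\end{equation}

\subsection{Estimates in Fourier--Lebesgue spaces}

\begin{lem}\label{pair}
Let $y,a_1,a_2>0$ and $y+a_1+a_2<1$. Put $1/\sigma'=y$ and $1/b'=y(1-1/d)+a_1+a_2$. If $|\widehat f_i|\le\one_{A_i}$ for bounded sets $A_1,A_2$, then
$$
\big\|\F_{t,x}\big(S(t)f_1\overline{S(t)f_2}\big)\big\|_{L^b_\zeta L^\sigma_\tau}\lesssim|A_1|^{1-y-a_1}|A_2|^{1-y/d-a_2}.
$$
\end{lem}
{\it Proof.} The Fourier transform is bounded by a constant times
$$
\int\one_{A_1}(\xi+\zeta)\one_{A_2}(\xi)\,\delta(\tau+|\zeta|^2+2\zeta\cdot\xi)\,d\xi .
$$
Let $\Psi_z(\zeta)$ be the $L^{1/(1-z)}_\tau$ norm of this function. For $0<z<1$, dropping $\one_{A_1}$ gives
$$
\Psi_z(\zeta)\le(2|\zeta|)^{-z}\|\mathcal R\one_{A_2}(\zeta/|\zeta|,\cdot)\|_{1/(1-z)} .
$$
Polar coordinates and Proposition \ref{radon} yield $\|\Psi_z\|_{L^{d/z,\infty}}\lesssim|A_2|^{1-z/d}$.

Also $\Psi_0=\one_{A_1}*\one_{-A_2}$. If $c_1,c_2>0$ and $1/h'=c_1+c_2<1$, then Young's inequality, used at two exponents on either side of $h$, gives
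$$
\|\Psi_0\|_{L^{h,s}}\lesssim|A_1|^{1-c_1}|A_2|^{1-c_2}\qquad\text{for every }s>0 .
$$
Choose $\theta\in(y,y+a_1)$, and put $z=y/\theta$, $c_1=(y+a_1-\theta)/(1-\theta)$ and $c_2=a_2/(1-\theta)$. Then $\Psi_y\le\Psi_0^{1-\theta}\Psi_z^\theta$ and $1/b=(1-\theta)/h+\theta z/d$. H\"older's inequality in Lorentz spaces finishes the proof. \qed

Let $\e_0,\dots,\e_{m+1}$ be the standard basis of $\R^{m+2}$, and let $\mathcal H$ be the hyperplane $\sum_i\alpha_i=1+2/d$. For $0<\alpha<1$ and $1\le l\le m+1$ put
$$
\mathbf a(\alpha,l)=(1-\alpha)\e_0+\alpha\e_l+\alpha_c\sum_{i\ne0,l}\e_i\in\mathcal H .
$$

\begin{prop}\label{multi}
Let $j=-\infty$. For all $(\alpha_i)$ in a neighbourhood of $\mathbf a(\alpha,l)$ in $\mathcal H$,
\begin{equation}\label{key}
|\Lambda_{I,\lambda}(f_0,\dots,f_{m+1})|\le C\prod_i\|f_i\|_{E_j^{\alpha_i}},
\end{equation}
where $C$ is independent of $I$, $\lambda$ and $(\alpha_i)$.
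\end{prop}
{\it Proof.} Let $\mathcal P$ be the set of $(\alpha_i)\in\mathcal H\cap[0,1]^{m+2}$ such that
$$\sup_{I,\lambda}|\Lambda_{I,\lambda}|\lesssim\prod_i|A_i|^{1-\alpha_i}$$
whenever $|\widehat f_i|\le\one_{A_i}$ with $A_i$ bounded. Geometric means show that $\mathcal P$ is convex, and that the constant is locally bounded in its interior relative to $\mathcal H$.

{\it Step 1. The closure of $\mathcal P$ contains the points}
\begin{equation}\label{vert}
\e_i+\tfrac1d(\e_{i'}+\e_{i''}),\qquad i,i',i''\text{ distinct},\quad i-i'\text{ odd}.
\end{equation}
Split the indices into ordered pairs $(i_h,i_h')$ of opposite parity, $0\le h\le\kappa$, with $(i_0,i_0')=(i,i')$. Let $B_h$ be the product of the two waves in the $h$-th pair. Take positive numbers satisfying
\begin{equation}\label{par}
\sum_hy_h=1,\qquad\sum_h(a_h+a_h')=\frac1d,\qquad y_h+a_h+a_h'<1 .
\end{equation}
Equal values $y_h=1/(\kappa+1)$ and $a_h=a_h'=1/(2d(\kappa+1))$ are allowed, because $d\kappa>1$.

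The corresponding exponents in Lemma \ref{pair} satisfy $\sum1/\sigma_h'=\sum1/b_h'=1$. By M.~Riesz's theorem in the variable $\tau$, multiplying $B_0$ by $e^{-\ii t\lambda}\one_I(t)$ increases the $L^{b}_\zeta L^\sigma_\tau$ norm of its Fourier transform by at most a constant. Now $\Lambda_{I,\lambda}$ is a constant times the value at the origin of the convolution of these $\kappa+1$ Fourier transforms. Young's inequality and Lemma \ref{pair} show that the point
$$\alpha_{i_h}=y_h+a_h,\qquad\alpha_{i_h'}=y_h/d+a_h'$$
belongs to $\mathcal P$. The closure of the nonempty convex set \eqref{par} is given by the non-strict inequalities. In this closure take $y_0=1$, let the parameter $a_h$ or $a_h'$ attached to $i''$ equal $1/d$, and let all others vanish. This gives \eqref{vert}.

{\it Step 2. The point $\mathbf a(\alpha,l)$ is interior to $\mathcal P$.} The differences of the points \eqref{vert} include $(\e_i-\e_{i'})/d$ for all $i,i'$ of opposite parity. Hence these points affinely span $\mathcal H$, and their barycentre is interior. By symmetry, all its coordinates equal $\bar\alpha=(1+2/d)/(m+2)$. Note that $\bar\alpha\ge\alpha_c$, since $d\kappa\ge2$.

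For $i\ne l$ put $\mathbf p_{il}=\e_i+\alpha_c\sum_{h\ne i,l}\e_h$. The indices other than $i,l$ can be split into $\kappa$ pairs $(i',i'')$ with $i-i'$ odd. Averaging \eqref{vert} over these pairs gives $\mathbf p_{il}\in\overline{\mathcal P}$. Averaging $\mathbf p_{0l}$ over $l$ gives
$$\e_0+\frac{m\alpha_c}{m+1}\sum_{h\ge1}\e_h\in\overline{\mathcal P}.$$
Since $m\alpha_c/(m+1)<\alpha_c\le\bar\alpha$, the point $\mathbf a(\alpha_c,l)$ is a convex combination of this point and the barycentre, with positive weight on the latter. It is therefore interior. It lies on the segment from $\mathbf p_{0l}$ to $\mathbf p_{l0}$, so the whole open segment $\{\mathbf a(\alpha,l):0<\alpha<1\}$ is interior.

{\it Step 3.} For $\nu_i$-blocks, use the bound defining $\mathcal P$ at the point
$$(\alpha_i)+\varepsilon\sum_{i\ge1}\operatorname{sgn}(\nu_i-\nu_{i-1})(\e_i-\e_{i-1}).$$
This is the hypothesis of Lemma \ref{sum}, up to a constant. We may take $s_i=1/(1-\alpha_i)$, since $\sum1/s_i=m+1-2/d\ge1$. \qed

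\subsection{Estimates in modulation spaces}

\begin{prop}\label{multi0}
If $d\kappa>2$, Proposition \ref{multi} also holds for $j=0$.
\end{prop}
{\it Proof.} By time translation, taking differences and passing to limits, it suffices to treat $I=(0,\infty)$. Write $\sigma_i=1/(1-\alpha_i)$. For a lattice point $k=(k_0,\dots,k_{m+1})\in\Gamma$ put
$$
R=R(k)=1+\max_{i,i'}|k_i-k_{i'}|,\qquad\Phi(k)=\frac R{R^2+\Omega_\lambda(k)^2}.
$$
On $\Gamma$, the function $\Omega_\lambda$ is invariant under a common translation of all $\xi_i$. Hence, with $C_0=d(m+2)$,
\begin{equation}\label{osc}
|\Omega_\lambda(\xi)-\Omega_\lambda(k)|\le C_1R\qquad\text{if }\xi\in\Gamma,\ |\xi_i-k_i|\le C_0 .
\end{equation}
Let $K(k)=1/(\ii\Omega_\lambda(k))$ if $|\Omega_\lambda(k)|>2C_1R$, and $K(k)=0$ otherwise.

{\it Step 1. If $g_i$ has spectrum within distance $C_0$ of $k_i$, then}
\begin{gather}
\Big\|\prod_iS(t)g_i\Big\|_{L^1_{t,x}}\lesssim R^{-1}\prod_i\|g_i\|_2,\label{loc1}\\
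\Lambda_{(0,\infty),\lambda}(g_0,\dots,g_{m+1})=K(k)\int\prod_i\mathcal C_ig_i\,dx+O\Big(\Phi(k)\prod_i\|g_i\|_2\Big).\label{loc2}
\end{gather}
For $R\lesssim1$, \eqref{loc1} follows from the Strichartz and Bernstein inequalities. For $R\gg1$, we claim that there are two disjoint pairs of indices whose frequencies are $\gtrsim R$ apart. Let $k_i,k_{i'}$ be farthest apart, and let $c$ be small. If two of the other points are $cR$ apart, we are done. Otherwise all the others lie within $cR$ of one of them, say $k_*$. The relation $\sum_h\epsilon_h(k_h-k_*)=0$ shows that $|k_i-k_*|$ and $|k_{i'}-k_*|$ differ by at most $mcR$, so both are $\gtrsim R$. We then pair $i$ and $i'$ with two different remaining indices. This proves the claim. Proposition \ref{lin}(iv) for the two pairs, and $L^\infty$ bounds for the other factors, give \eqref{loc1}.

If $K(k)=0$, then $\Phi(k)\sim R^{-1}$ and \eqref{loc2} follows from \eqref{loc1}. Otherwise, Abel summation in \eqref{four} replaces the time integral by $1/(\ii\Omega_\lambda(\xi))$, which equals $K(k)+O(\Phi(k))$ by \eqref{osc}. Since $\int_\Gamma\prod|\widehat g_i|\lesssim\prod\|g_i\|_2$, we obtain \eqref{loc2}.

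{\it Step 2. For finitely supported sequences $c_i$ on $\Z^d$,}
\begin{equation}\label{disc}
\sum_k\Phi(k)\prod_i|c_i(k_i)|+\Big|\sum_kK(k)\prod_i\mathcal C_ic_i(k_i)\Big|\lesssim\prod_i\|c_i\|_{\ell^{\sigma_i}},
\end{equation}
{\it where $k$ runs over the lattice points of $\Gamma$.} Take a smooth $\phi\ge0$ which equals one near the origin and is supported in $|\xi|\le1/(10(m+2))$. Let $\widehat f_i=\sum_{n\in\Z^d}c_i(n)\phi(\cdot-n)$.

For the first sum we may assume $c_i\ge0$. Fix $i,i'$ of opposite parity and a coordinate vector $e\in\R^d$. Translating both $\widehat f_i$ and $\widehat f_{i'}$ by $he$ replaces $\Omega_\lambda$ in \eqref{four} by $\Omega_\lambda+hD$, where $D=2\epsilon_i(\xi_i-\xi_{i'})\cdot e$. Apply Proposition \ref{multi} on $[-t_0,t_0]$. Average against the probability measures $dh/(\pi(1+h^2))$ on $\R$ and $\eta e^{-\eta t_0}dt_0$ on $(0,\infty)$. This inserts the factor $e^{-|t|(|D|+\eta)}$ in \eqref{four}. Integrating in $t$ and letting $\eta\to0$, Fatou's lemma gives
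$$
\int_\Gamma\frac{|D|}{D^2+\Omega_\lambda^2}\prod_h\widehat f_h(\xi_h)\,d\xi\lesssim\prod_h\|c_h\|_{\ell^{\sigma_h}} .
$$
For each $k$, some choice of $(i,i',e)$ has $|D|\sim R$ on a subset of $\{\xi\in\Gamma:\phi(\xi_h-k_h)=1\text{ for all }h\}$ of measure $\gtrsim1$. Indeed, if the $k_h$ are not all equal, take the largest coordinate difference between indices of opposite parity. If they are all equal, any choice works. On this subset the kernel is $\gtrsim\Phi(k)$ by \eqref{osc}. Summing over the finitely many choices bounds the first sum.

For general $c_i$, \eqref{loc2} shows that $\Lambda_{(0,\infty),\lambda}(f_0,\dots,f_{m+1})$ equals $\|\F^{-1}\phi\|_{m+2}^{m+2}$ times the second sum, up to an error controlled by the first. Proposition \ref{multi} now gives \eqref{disc}.

{\it Step 3.} Let $f_i\in\B$. Put $f_{i,n}=P_{n+[0,1)^d}f_i$ for $i\ge1$, and $f_{0,n}=P_{n+[-m-1,m+1]^d}f_0$. Then
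$$\Lambda_{I,\lambda}(f_0,\dots,f_{m+1})=\sum_k\Lambda_{I,\lambda}(f_{0,k_0},\dots,f_{m+1,k_{m+1}}).$$
Insert \eqref{loc2}. Apply \eqref{disc} to the errors, and for each fixed $x$ to the main terms. We get
$$
|\Lambda_{I,\lambda}|\lesssim\prod_i\|f_i\|_{E_0^{\alpha_i}}+\int\prod_i\|f_{i,n}(x)\|_{\ell^{\sigma_i}_n}\,dx .
$$
At least two $\alpha_i$ are close to $\alpha_c<1/2$, and so have $\sigma_i<2$. Estimate two such factors in $L^2_x$ by Minkowski's inequality, and the others in $L^\infty_x$ by Bernstein's inequality. \qed

For a function $F(t,x)$ define $F^\sharp(\lambda)=\int_\R e^{-\ii t\lambda}S(-t)F(t)\,dt$.

\begin{cor}\label{mod}
Let $j=-\infty$, or let $j=0$ and $d\kappa>2$. Suppose that $(1-a,\alpha_1,\dots,\alpha_{m+1})$ is close to $\mathbf a(\alpha,l)$, that $\vartheta>0$ is small, and that $\sum_{i\ge1}\alpha_i=a+2(1-\vartheta)/d$. Then $F=\N(S(t)f_1,\dots,S(t)f_{m+1})$ satisfies, with a uniform constant,
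$$
\|F^\sharp\|_{L^{1/\vartheta}_\lambda E_j^a}\lesssim\prod_{i\ge1}\|f_i\|_{E_j^{\alpha_i}} .
$$
\end{cor}
{\it Proof.} By duality, \eqref{key} with $I=\R$ gives the $L^\infty_\lambda$ estimate with exponents $a/(1-\vartheta)$ and $\alpha_i/(1-\vartheta)$. By multilinear complex interpolation it remains to prove
$$\|F^\sharp\|_{L^1_\lambda E^0_j}\lesssim\prod_i\|f_i\|_{E^0_j}.$$
For $j=-\infty$ this is Young's inequality for finite measures on $\R^{1+d}$. For $j=0$ we may assume that $f_i$ has spectrum in $k_i+[0,1)^d$. Let $k_0=\sum_{i\ge1}\epsilon_ik_i$. Then $F^\sharp(\lambda)$ has spectrum in $O(1)$ unit cubes. Its $L^2$ norm is $\lesssim R^{-1}\prod\|f_i\|_2$ by \eqref{loc1}. By \eqref{osc}, it vanishes for $\lambda$ outside an interval of length $O(R)$. \qed

\section{Estimates for the Picard iterates}

A {\it tree} is a finite ordered rooted tree in which every vertex is either a leaf or a {\it node} with exactly $m+1$ children. A tree with $n$ leaves has at most $2n$ vertices, so there are at most $C^n$ such trees. Attach functions $f_1,\dots,f_n\in\B$ to the leaves of $T$. Put $U_T=S(t)f_1$ if $T$ is a single leaf, and
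$$
U_T=\pm\ii\A\N(U_{T_1},\dots,U_{T_{m+1}})
$$
if $T_1,\dots,T_{m+1}$ are the subtrees at the children of the root.

We have $(m+1)b_0'\ge b_0$. By induction, using the Strichartz and Bernstein inequalities, $U_T$ has compact spectrum and lies in $L^{b_0}_{t,x}\cap L^\infty_{t,x}$, and
\begin{equation}\label{scat}
S(-t)U_T(t)\in C([-\infty,\infty];M^0_{2,1}).
\end{equation}

\subsection{Decomposition of the Duhamel integral}

Let $j$ be as in Corollary \ref{mod}. Choose $0\le\chi\in C_c^\infty((0,\infty))$ with $\sum_{\nu\in\Z}\chi(2^{2\nu/d}t)=1$ for $t>0$, and put
$$
\A_\nu F(t)=\int_0^\infty\chi(2^{2\nu/d}(t-t'))S(t-t')F(t')\,dt' .
$$
Then $\A=\sum_\nu\A_\nu$ for $t>0$. Let $\|u\|_{W^a}=\|u^\sharp\|_{L^1_\lambda E^a_j}$. For a free wave $u^\sharp$ is a point mass, and we put $\|S(t)f\|_{W^a}=\|f\|_{E^a_j}$. The formula
\begin{equation}\label{sup}
u(t)=\frac1{2\pi}\int e^{\ii t\lambda}S(t)u^\sharp(\lambda)\,d\lambda
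\end{equation}
and Minkowski's inequality extend \eqref{key} and Corollary \ref{mod} from free waves to inputs in $W^{\alpha_i}$. Indeed, the factors $e^{\ii t\lambda}$ only translate the variable $\lambda$ in those estimates. We apply this to functions built from free waves with data in $\B$ by the operations $\A_\nu\N$. These have compact spectrum, and $u^\sharp\in L^1_\lambda L^2_x$ by Plancherel's theorem and the Cauchy--Schwarz inequality.

Fix $b=m+2$ if $d\kappa>2$, and $b$ slightly less than $m+2=b_0$ if $d\kappa=2$. In both cases $b<\beta$. Put
$$
\tilde\alpha=\frac{d+2}{db},\qquad\gamma=m(\tilde\alpha-\alpha_c)>0 .
$$

\begin{lem}\label{two}
We have
\begin{equation}\label{S}
\|\A_\nu\N(u_1,\dots,u_{m+1})\|_{L^b_{t,x}}\lesssim2^{\nu\gamma}\prod_i\|u_i\|_{L^b_{t,x}} .
\end{equation}
Moreover, suppose that $(1-a,\alpha_1,\dots,\alpha_{m+1})$ is close to $\mathbf a(\alpha,l)$, and that $a=w-2/d+\sum_{i\ge1}\alpha_i$ with $w>0$ small. Then
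\begin{equation}\label{W}
\|\A_\nu\N(u_1,\dots,u_{m+1})\|_{W^a}\lesssim2^{-\nu w}\prod_i\|u_i\|_{W^{\alpha_i}} .
\end{equation}
The constant is uniform as long as $w$ stays away from zero.
\end{lem}
{\it Proof.} By scaling and H\"older's inequality, \eqref{S} follows once $\A_0:L^{b/(m+1)}_{t,x}\to L^b_{t,x}$ is bounded. The dispersive estimate and unitarity show that $\A_0$ maps $L^1\to L^\infty$ and $L^2\to L^2$. Interpolation settles the case $b=m+2$. The Strichartz estimate, summed over unit time intervals, shows that $\A_0$ also maps $L^2\to L^{b_0}$ and $L^{b_0'}\to L^2$. Interpolating these four bounds covers all pairs of exponents near $(b_0',b_0)$. This settles the case $d\kappa=2$.

For \eqref{W}, let $M=2^{2\nu/d}$ and $\vartheta=dw/2$. We have
$$(\A_\nu F)^\sharp(\lambda)=M^{-1}\widehat\chi(\lambda/M)\,(\one_{t>0}F)^\sharp(\lambda).$$
H\"older's inequality in $\lambda$ yields the factor $M^{-\vartheta}=2^{-\nu w}$. The space $E^a_j$ is isometric to $L^\sigma$ or $\ell^\sigma(L^2)$ with $1<\sigma<\infty$. Hence the Hilbert transform is bounded on $L^{1/\vartheta}_\lambda E^a_j$ \cite{BCP}, and we can remove $\one_{t>0}$. Now apply Corollary \ref{mod}. \qed

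\subsection{Estimates for trees}

Estimate \eqref{S} gains for long times and \eqref{W} gains for short times. We combine them on a whole tree at once.

\begin{prop}\label{tree}
Let $j=-\infty$, or let $j\in\Z$ and $d\kappa>2$. Let $0<\alpha<1$ and $1\le s\le\infty$. For every tree with $n$ leaves and every $1\le l\le n$,
\begin{align}
\sup_t\|U_T(t)\|_{E_j^{\alpha,s}}&\le C^n\|f_l\|_{E_j^{\alpha,s}}\prod_{i\ne l}\|f_i\|_{E_j^{\alpha_c,\infty}},\label{T1}\\
\|U_T\|_{L^{\beta,s}(\R^{1+d})}&\le C^n\|\widehat f_l\|_{L^{\rho,s}}\prod_{i\ne l}\|\widehat f_i\|_{L^{\rho,\infty}},\label{T2}
\end{align}
where $C$ is independent of $T$, $l$ and $j$.
\end{prop}
{\it Proof.} For $n=1$, \eqref{T1} is trivial and \eqref{T2} follows from \eqref{ext} by real interpolation. Let $n>1$. By scaling and time reversal we may assume $j\in\{0,-\infty\}$ and $t>0$. We first prove \eqref{T1}.

Denote the root by $o$, and label each vertex $v\ne o$ by an integer $\nu_v$. At a leaf $v$, take the datum to be a $\nu_v$-block. At a node $v\ne o$, replace $\A$ by $\A_{\nu_v}$. Call the resulting function $U$. Let $f_0$ be a $\nu_0$-block, and put
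$$
J=|\langle U(t),S(t)f_0\rangle|\prod_{v\text{ leaf}}2^{-\nu_v}.
$$
Given real weights $w=(w_v)$ with $w_o=0$, define affine functions of $w$ by
$$
a_v(w)=w_v\ \text{ at a leaf},\qquad a_v(w)=w_v-\frac2d+\sum_{v'\text{ child of }v}a_{v'}(w)\ \text{ at a node}.
$$
We shall prove, for several choices of $w$, that
\begin{equation}\label{valid}
J\le C^n\,2^{\nu_0a_o(w)}\prod_{v\ne o}2^{-\nu_vw_v}.
\end{equation}
Let $w^0$ equal $\alpha$ at the $l$-th leaf, $\alpha_c$ at the other leaves, and $0$ at the nodes. Since $m\alpha_c=2/d$, we have $a_v(w^0)=\alpha$ on the path from the $l$-th leaf to the root, and $a_v(w^0)=\alpha_c$ elsewhere.

{\it Step 1.} Let $\tilde w$ equal $\tilde\alpha$ at the leaves and $-\gamma$ at the nodes other than $o$. Then $a_v(\tilde w)=\tilde\alpha$ for $v\ne o$, and $a_o(\tilde w)=\tilde\alpha+\gamma$. Use \eqref{ext} at the leaves and \eqref{S} at the nodes $v\ne o$. At the root use H\"older's inequality and
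$$\|S(t)f_0\|_{L^{(b/(m+1))'}_{t,x}}\lesssim\|f_0\|_{E_j^{1-\tilde\alpha-\gamma}}\le2^{\nu_0a_o(\tilde w)},$$
which again comes from \eqref{ext}. If $d\kappa>2$, then $1-\tilde\alpha-\gamma=\tilde\alpha<1/2$, so these uses of \eqref{ext} are valid for $j=0$ too. This proves \eqref{valid} for $\tilde w$.

{\it Step 2.} There is $\eta>0$, independent of $T$, such that \eqref{valid} holds whenever
\begin{equation}\label{cond}
|a_v(w)-a_v(w^0)|\le\eta\ \text{ for all }v,\qquad\eta'\le w_v\le\eta\ \text{ at all nodes }v\ne o .
\end{equation}
Here $\eta'>0$ is arbitrary and $C$ depends on it. To see this, use \eqref{W} with $a=a_v(w)$ at each node $v\ne o$. At the root use \eqref{sup} and \eqref{key} with $I=[0,t]$. Only the finitely many base points $\mathbf a(\alpha,i)$ and $\mathbf a(\alpha_c,i)$ occur, so the constants are uniform.

{\it Step 3.} Fix a small $\theta>0$ and put $\varepsilon=\theta\gamma/4$. List the vertices other than $o$ in depth-first order $v_1,\dots,v_L$, and let $\nu_{v_0}=\nu_0$. Define
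$$
\varepsilon_h=\varepsilon\operatorname{sgn}(\nu_{v_h}-\nu_{v_{h-1}})\ \ (1\le h\le L),\qquad\varepsilon_{L+1}=0,\qquad z_{v_h}=\varepsilon_h-\varepsilon_{h+1},
$$
and $z_o=0$. A vertex and its descendants occupy an interval of the list, so the sum of $z$ over them is at most $2\varepsilon$ in absolute value. Define $w$ by
$$
w^0+z=\theta\tilde w+(1-\theta)w .
$$
Then $|a_v(w)-a_v(w^0)|\lesssim\theta$, uniformly in $v$ and $T$. At the nodes $v\ne o$,
$$w_v=\frac{\theta\gamma+z_v}{1-\theta}\in[\theta\gamma/2,\,3\theta\gamma].$$
Thus \eqref{cond} holds if $\theta$ is small, independently of $T$. The geometric mean of Steps 1 and 2 gives \eqref{valid} for $w^0+z$. Since $a_o(w^0+z)=\alpha+\varepsilon_1$, summation by parts turns it into
$$
J\le C^n\,2^{\nu_0\alpha}\prod_{v\text{ leaf}}2^{-\nu_vw^0_v}\prod_{h=1}^L2^{-\varepsilon|\nu_{v_h}-\nu_{v_{h-1}}|}.
$$
Half of the decay in the last product lets us sum over the labels of the nodes, at cost $C^n$. This recovers $U_T(t)$, by dominated convergence in the iterated time integrals. By the triangle inequality, the other half gives decay with exponent $\varepsilon/2$ between consecutive members of the list formed by $\nu_0$ and the labels of the leaves. Apply Lemma \ref{sum} with $\alpha_0=1-\alpha$, $s_0=s'$, $s_l=s$ and all other $s_i=\infty$. Duality gives \eqref{T1}.

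{\it Step 4.} For \eqref{T2} take $j=-\infty$ and $\alpha=\alpha_c$. Treat the root like any other node: give it a label and a weight, and put it first in the list. Replace $f_0$ by a function $H$ on $(0,\infty)\times\R^d$ with $|H|\le1$, supported in a bounded set of measure at most $2^{-\nu_0(d+2)/d}$. In $J$, replace $|\langle U(t),S(t)f_0\rangle|$ by the left side of H\"older's inequality
$$
2^{\nu_0(d+2)/d}\Big|\iint U\bar H\Big|\le2^{\nu_0a}\|U\|_{L^{(d+2)/(da)}_{t,x}} .
$$
In Step 1 we use this with $a=a_o(\tilde w)=\tilde\alpha$, and the norm is that of $L^b$. In Step 2 we use it with $a=a_o(w)$, and the norm is $\lesssim\|U\|_{W^a}$ by \eqref{ext} and \eqref{sup}. Step 3 is unchanged. Finally, $(d+2)/d-\alpha_c=(d+2)/(d\beta')$. Decomposing a test function in $L^{\beta',s'}$ into multiples of such $H$, as in Lemma \ref{sum}, gives \eqref{T2}. \qed

\section{Global well-posedness for NLS in $\M^\mu_{2,q,r}$}

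Since $\beta>m+1$, equation \eqref{NLS} makes sense in distributions for $u\in L^{\beta,s}(\R^{1+d})$. Solutions are understood in this sense.

\begin{thm}\label{main}
Let $d\ge1$, $\kappa\in\mathbb N$ and $d\kappa\ge2$. Let $X=\M^\mu_{2,q,r}$, where \eqref{adm} and \eqref{range} hold, and put $s=r\vee\rho$. There is $\delta>0$ such that for $\|u_0\|_X<\delta$, equation \eqref{NLS} has a unique solution
$$
u\in C(\R;X)\cap L^{\beta,s}(\R^{1+d}).
$$
It satisfies $\|u\|_{L^\infty_tX}+\|u\|_{L^{\beta,s}}\lesssim\|u_0\|_X$, and it depends real analytically on $u_0$ in these norms. Moreover, $S(-t)u(t)$ converges in $X$ as $t\to\pm\infty$.
\end{thm}

The choice $(q,r,\mu)=(\rho,1,0)$ gives $X=M^0_{2,\rho}$. The choice $q=1$, $\mu=s_c>0$, $r>1$ is the endpoint not covered in \cite{SW}. For a simple example, let
$$\widehat u_0=c\sum_{n\ge1}n^{-1}\one_{(2^n,0,\dots,0)+[0,1)^d}$$
with $c>0$ small. Then $u_0$ is small in $M^0_{2,\rho}$, but has no positive Sobolev regularity. It is unbounded, because $\widehat u_0$ is nonnegative and not integrable. Hence it lies in none of the spaces $\M^\mu_{p,1,r}\subset L^\infty$.

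\begin{thm}\label{FL}
Let $d\ge1$, $\kappa\in\mathbb N$, $d\kappa\ge2$ and $1\le s<\infty$. There is $\delta>0$ such that the conclusions of Theorem \ref{main} hold in $X=\F L^{\rho,s}$ for all $u_0\in X$ with $\|\widehat u_0\|_{L^{\rho,\infty}}<\delta$. If in addition $u_0$ is a Schwartz function, then $u\in C(\R;H^k)\cap L^\infty(\R;H^k)$ for every $k$.
\end{thm}

{\it Proof of Theorem \ref{FL}.} The space $\B$ is dense in $X$. By Proposition \ref{tree} with $\alpha=\alpha_c$, each $U_T$ extends to $X^n$, and
\begin{equation}\label{series}
u=\sum_TU_T(u_0,\dots,u_0)
\end{equation}
converges absolutely in $L^\infty_tX\cap L^{\beta,s}$. Indeed, the trees with $n$ leaves contribute at most $C^n\delta^{n-1}\|u_0\|_X$. The multilinear bounds give analyticity. Continuity and scattering follow from \eqref{scat}, density and uniform convergence. We may multiply out $\N(u,\dots,u)$ in $L^1_{\rm loc}$, so $u$ solves \eqref{NLS}.

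Let $u_0$ be Schwartz. By Leibniz's rule, a spatial derivative of order $k$ of $U_T$ is a sum of $n^k$ terms, in each of which at most $k$ leaves are differentiated. So \eqref{T1} with $\alpha=1/2$ and $s=2$ gives
$$\|U_T\|_{L^\infty_tH^k}\le C(k,u_0)\,n^kC^n\delta^{n-k-1},$$
with $C$ independent of $k$. Hence \eqref{series} converges in every $H^k$.

It remains to prove uniqueness. Let $u,v$ be two solutions with $u(0)=v(0)$, and work on a bounded time interval containing $0$. Then $w=u-v$ satisfies $w=\pm\ii\A G$, where $G=|u|^mu-|v|^mv$. We claim that $w\in L^{b_0,\infty}_{t,x}$. If $d\kappa=2$, this holds because $\beta=b_0$. If $d\kappa>2$, then $2<b_0<\beta$, and it suffices to show $w\in L^\infty_tL^2_x$.

{\it Case 1: $\kappa(d-2)<2$.} Here $b_0'<\beta/(m+1)<2$, so $G\in L^{b_0'}_{t,x}+L^2_{t,x}$. Proposition \ref{lin}(i) applies.

{\it Case 2: $\kappa(d-2)\ge2$.} Suppose that $w\in L^\infty_tE_{-\infty}^{a,\infty}$ with $0<a<1-2/d$. Young's inequality on the Fourier side puts $G$, and hence $w$, in $L^\infty_tE_{-\infty}^{a+2/d,\infty}$. Start with $a=\alpha_c$ and repeat until the exponent exceeds $1/2$. It stays below $1$. This is clear for $d\ge5$, and for $d=3,4$ the first step already gives $\alpha_c+2/d\in(1/2,1)$. Interpolation yields $w\in L^\infty_tL^2_x$.

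This proves the claim. By Proposition \ref{lin}(ii), real interpolation and H\"older's inequality,
$$
\|w\|_{L^{b_0,\infty}}\lesssim\big(\|u\|_{L^{\beta,s}}+\|v\|_{L^{\beta,s}}\big)^m\|w\|_{L^{b_0,\infty}} .
$$
As $s<\infty$, the first factor is small on short time intervals. So $w=0$ near $t=0$, and by continuation everywhere. \qed

{\it Proof of Theorem \ref{main}.} By Lemma \ref{emb}, $M^0_{2,1}\subset X\subset\F L^{\rho,s}$. Uniqueness and the $L^{\beta,s}$ bound thus follow from Theorem \ref{FL}. The other assertions follow from \eqref{series} and \eqref{scat} as before, once we show
\begin{equation}\label{TX}
\sup_t\|U_T(f_1,\dots,f_n)(t)\|_X\le C^n\prod_i\|f_i\|_X .
\end{equation}
By density it suffices to take finite sums $f_i=\sum_{j\le0}f_{i,j}$ with $f_{i,j}\in\B$, and to prove \eqref{TX} with $\|f_i\|_X$ replaced by
$$N_i=\big\|2^{j\mu}\|f_{i,j}\|_{M^{[j]}_{2,q}}\big\|_{\ell^r_j}.$$

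{\it Case 1: $d\kappa>2$ and $q>1$.} We place each term at the finest scale among its inputs. Let $f_{i,\ge j}=\sum_{h\ge j}f_{i,h}$, and define $f_{i,>j}$ in the same way. Then
$$
U_T(f_1,\dots,f_n)=\sum_{l=1}^n\sum_{j\le0}U_T(f_{1,>j},\dots,f_{l-1,>j},f_{l,j},f_{l+1,\ge j},\dots,f_{n,\ge j}).
$$
Apply \eqref{T1} with $\alpha=1/q'$ and $s=q$, together with \eqref{EM} and \eqref{coarse}. The $(l,j)$ term has $M^{[j]}_{2,q}$ norm at most
$$C^n\|f_{l,j}\|_{M^{[j]}_{2,q}}\prod_{i\ne l}N_i.$$
Multiply by $2^{j\mu}$, take the $\ell^r_j$ norm and sum in $l$. This gives \eqref{TX}.

{\it Case 2: $d\kappa>2$ and $q=1$.} We refine the argument of \cite{SW} with a bilinear estimate. Put
$$
\|u\|_V=\|u(0)\|_2+\|(\ii\partial_t+\Delta)u\|_{L^1_tL^2_x},\qquad\|u\|_{V_j}=\sum_{Q\in\mathcal D_j}\|P_Qu\|_V .
$$
Let $\|u\|_Z$ be the infimum of $\|2^{j\mu}\|u_j\|_{V_j}\|_{\ell^r}$ over finite decompositions $u=\sum_{j\le0}u_j$. Then $\|S(t)f_i\|_Z\lesssim N_i$ and $\|u\|_{L^\infty_tX}\lesssim\|u\|_Z$. By induction on the tree, it suffices to prove
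\begin{equation}\label{Z}
\|\A\N(u_1,\dots,u_{m+1})\|_Z\lesssim\prod_i\|u_i\|_Z .
\end{equation}
By Duhamel's formula and Minkowski's inequality, the free wave estimates in Proposition \ref{lin}(i) and (iv) extend to $V$.

Suppose first that $u_i$ has spectrum in a cube $Q_i$ of side $O(2^{j_i})$. Let $j_+=\max_ij_i$ and $j_-=\min_ij_i$. Since $d\kappa>2$, the Strichartz and Bernstein inequalities give $\|u_i\|_{L^m_tL^\infty_x}\lesssim2^{j_is_c}\|u_i\|_V$. Put one factor with $j_i=j_+$ in $L^\infty_tL^2_x$ and the others in $L^m_tL^\infty_x$. The product has spectrum in $O(1)$ cubes of $\mathcal D_{j_+}$, so
\begin{equation}\label{basic}
2^{j_+s_c}\|\A\N(u_1,\dots,u_{m+1})\|_{V_{j_+}}\lesssim\prod_i2^{j_is_c}\|u_i\|_V .
\end{equation}
We claim that $\A\N(u_1,\dots,u_{m+1})$ is a sum of at most two terms $g$, each satisfying
\begin{equation}\label{gain}
2^{j\mu}\|g\|_{V_j}\lesssim2^{-\varepsilon(j_+-j_-)}\prod_i2^{j_i\mu}\|u_i\|_V
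\end{equation}
for a fixed $\varepsilon>0$ and some $j\in[j_-,j_+]$. For $\mu<s_c$ this follows from \eqref{basic}, because all $j_i\le0$.

Let $\mu=s_c$. Choose $l\ne l'$ with $j_l=j_+$ and $j_{l'}=j_-$, and put $j_*=\lceil(j_++j_-)/2\rceil$. Let $Q^*$ be the cube concentric with $Q_{l'}$ of side $C2^{j_*}$, with $C$ large. Write $u_l=P_{Q^*}u_l+u_l'$. For the first part, use \eqref{basic} with $j_l$ replaced by $j_*$. This gains $2^{-s_c(j_+-j_*)}$. For the second part, interpolate Proposition \ref{lin}(iv) with
$$\|u_l'u_{l'}\|_{L^\infty_tL^2_x}\lesssim2^{j_-d/2}\|u_l\|_V\|u_{l'}\|_V$$
to get
$$
\|u_l'u_{l'}\|_{L^m_tL^2_x}\lesssim2^{j_-s_c}2^{-(j_*-j_-)/m}\|u_l\|_V\|u_{l'}\|_V .
$$
With the other $m-1$ factors in $L^m_tL^\infty_x$, this improves \eqref{basic} by the factor $2^{-(j_*-j_-)/m}$. The claim follows.

For general $u_i=\sum_hu_{i,h}$, put $a_{i,h}=2^{h\mu}\|u_{i,h}\|_{V_h}$, and sum \eqref{gain} over all cubes and scales. Since $|j_i-j|\le j_+-j_-$, the total contribution at scale $j$ is
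$$
\lesssim\prod_i\sum_h2^{-\varepsilon|h-j|/(m+1)}a_{i,h}.
$$
Its $\ell^r_j$ norm is $\lesssim\prod_i\|a_{i,h}\|_{\ell^r_h}$, which proves \eqref{Z}.

{\it Case 3: $d\kappa=2$.} Now $\mu=0$, $r=1$ and $q\le2$. Since $\|f\|_{M^0_{2,q}}\lesssim\|f\|_{M^{[j]}_{2,q}}$ for $j\le0$, we have $X=M^0_{2,q}$. For $q=2$, \eqref{TX} follows by iterating Proposition \ref{lin}(i) in $L^{b_0}_{t,x}$. If each $f_i$ has spectrum in a unit cube, then $U_T$ has spectrum in a cube of side $n$. Hence the case $q=2$ implies the case $q=1$, with an extra factor $Cn^{d/2}$. Multilinear complex interpolation gives $1<q<2$. \qed

\section{Sharpness of the range}

We now show that no condition in \eqref{range} can be relaxed. The counterexamples use scaling, Glassey's virial argument \cite{Gl}, and the quadratic phase of Cazenave and Weissler \cite{CW}. By a classical solution we mean one which is continuous in time with values in every $H^k$.

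\begin{thm}\label{ill}
Let $X=\M^\mu_{2,q,r}$, where \eqref{adm} holds and \eqref{range} fails. Then the estimate
\begin{equation}\label{first}
\sup_{t\in\R}\big\|\A\big(|S(\cdot)f|^mS(\cdot)f\big)(t)\big\|_X\lesssim\|f\|_X^{m+1}
\end{equation}
fails for Schwartz functions. Consequently, for either sign in \eqref{NLS}, the classical solution map has no $C^{m+1}$ extension from a neighbourhood of $0$ in $X$ to $L^\infty(\R;X)$.
\end{thm}

\begin{thm}\label{blow}
Take the focusing sign $+$ in \eqref{NLS}. Let $X=\M^\mu_{p,q,r}$ with $1\le p,q\le\infty$, $1\le r<\infty$ and \eqref{adm}. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Every Schwartz datum which is sufficiently small in $X$ has a global classical solution.
\item[\rm(ii)] $p\le2$, $q\le\rho$, $\mu\le d/p-1/\kappa$, and $r=1$ if $p=d\kappa=2$.
\end{itemize}
\end{thm}

Under (ii), all small data in $X$ have global solutions which scatter in $\F L^{\rho,r\vee\rho}$, by Lemma \ref{emb} and Theorem \ref{FL}. For $p<2$ we do not claim that these solutions remain in $X$.

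\medskip
{\it Proof of Theorems \ref{ill} and \ref{blow}.} Fix $\varphi\ne0$ with $\widehat\varphi\in C_c^\infty$, and let $\varphi_N=N^{1/\kappa}\varphi(N\cdot)$ with $N=2^h$. We claim that
\begin{equation}\label{small}
\inf_N\|\varphi_N\|_{\M^\mu_{p,q,r}}=0
\end{equation}
if one of the last three conditions in (ii) fails. For $N\ge1$, only $O(N^d)$ of the functions $\Box_{0,k}\varphi_N$ are nonzero, and each has $L^p$ norm $O(N^{1/\kappa-d})$. So $\|\varphi_N\|_X\lesssim N^{d/q-d/\rho}$, which settles the case $q>\rho$. For $h\le j\le0$ we have $\|\varphi_N\|_{M^{[j]}_{p,q}}\lesssim N^{1/\kappa-d/p}$. Taking $j=h$ settles the case $\mu>d/p-1/\kappa$. In the remaining case $p=d\kappa=2$, $\mu=0$ and $r>1$. Spreading $\varphi_N$ evenly over the scales $h\le j\le0$ then gives $\|\varphi_N\|_X\lesssim|h|^{1/r-1}$. This proves \eqref{small}.

Let $p=2$. Choose a small $t_0>0$ such that $g=\A(|S(\cdot)\varphi|^mS(\cdot)\varphi)(t_0)\ne0$. Then $|\widehat\varphi|$ is bounded by a constant times a finite sum of translates of $|\widehat g|$. Bounded Fourier multipliers act boundedly on $X$, and frequency translations act uniformly boundedly. Hence $0<\|\varphi_N\|_X\lesssim\|g_N\|_X$ uniformly in $N$. By scaling, \eqref{first} would give $\|g_N\|_X\lesssim\|\varphi_N\|_X^{m+1}$, contradicting \eqref{small}. The expression in \eqref{first} is a nonzero multiple of the derivative of order $m+1$ of the solution map at $0$. This proves Theorem \ref{ill}.

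In Theorem \ref{blow}, (ii) implies (i) by Lemma \ref{emb} and Theorem \ref{FL}. For the converse, multiply $\varphi$ by a large constant, so that
$$\mathcal E(\varphi)=\tfrac12\|\nabla\varphi\|_2^2-\tfrac1{m+2}\|\varphi\|_{m+2}^{m+2}<0.$$
Since $d\kappa\ge2$, the virial identity gives $\frac{d^2}{dt^2}\|xu\|_2^2\le16\,\mathcal E(u_0)$ for classical solutions with Schwartz data \cite{Gl,Ca}. Integrating twice,
\begin{equation}\label{vir}
\|xu(t)\|_2^2\le\|(x-2\ii t\nabla)u_0\|_2^2-\frac{8t^2}{m+2}\|u_0\|_{m+2}^{m+2}.
\end{equation}
So the solution with datum $\varphi$ blows up, as does the solution with datum $\varphi_N$. By \eqref{small}, the last three conditions in (ii) are necessary.

Finally let $p>2$, and take $u_0=e^{-\ii B|x|^2/4}\varphi$ with $B>0$. At $t=1/B$ the right side of \eqref{vir} equals $8\mathcal E(\varphi)/B^2<0$. Thus $u$ blows up at a positive time. For $t\le0$ the pseudoconformal transformation gives
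$$
u(t,x)=(1-Bt)^{-d/2}e^{-\frac{\ii B|x|^2}{4(1-Bt)}}\,v\Big(\frac t{1-Bt},\frac x{1-Bt}\Big),
$$
where
$$\ii v_\tau+\Delta v+(1+B\tau)^{d\kappa-2}|v|^mv=0,\qquad v(0)=\varphi.$$
The coefficient is bounded by one on $[-1/B,0]$. For large $B$, the local theory in $H^k$, $k>d/2$, with persistence of regularity and weights, shows that $v$ exists on this interval and is bounded there in the Schwartz space. Hence $u(t)$ exists and is Schwartz for all $t\le0$, and
$$
\|u(t)\|_X\lesssim\|u(t)\|_{M^0_{p,1}}\lesssim\|u(t)\|_{W^{d+1,p}}\lesssim(1-Bt)^{-d(1/2-1/p)}\to0\qquad(t\to-\infty).
$$
These are arbitrarily small Schwartz data whose solutions blow up, so (i) fails. \qed

\end{document}
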